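\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\mm}{\mathfrak m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\ind}{index}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\bf Remark}

\title{Kernel bundles and syzygies of Veronese subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Green-Lazarsfeld index of a standard graded algebra counts the initial
linear steps in the resolution of its defining ideal. Bruns, Conca and
R\"omer proved that the $c$-th Veronese subring of a polynomial ring has
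index at least $c+1$ if the characteristic is $0$ or exceeds $c+1$, and that
the bound passes to every standard graded algebra for large $c$. We give a
short proof that rests on Mumford's regularity lemma and needs no computation
with Koszul cycles. In characteristic $0$ the same method, combined with
Bott's theorem, raises the bound to $c+2$.
\end{abstract}

\maketitle

\section{Introduction}

One of the first questions about an embedded projective variety is whether it
is cut out by quadrics, and for how many steps the syzygies of these quadrics
stay linear. The property $N_p$ of Green and Lazarsfeld \cite{GL} makes the
question precise. Let $A$ be a standard graded algebra over a field $K$, set
$T=\Sym(A_1)$, and let $t_i^T(A)$ be the largest $j$ for which the Betti
number $\beta^T_{i,j}(A)$ is non-zero. Then $A$ has \emph{property $N_p$} if
$t_i^T(A)\le i+1$ for all $i\le p$. The supremum of these $p$ is the
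\emph{Green-Lazarsfeld index} $\ind(A)$.

We are concerned with the Veronese subrings $S^{(c)}=\bigoplus_i S_{ic}$ of
$S=K[X_1,\dots,X_n]$ and with those of quotients of $S$. Green \cite{Gr}
showed that $\ind(S^{(c)})\ge c$. For $n,c\ge3$ and $\chara K=0$, Ottaviani
and Paoletti \cite{OP} proved $\ind(S^{(c)})\le 3c-3$ and conjectured
equality. Still in characteristic $0$, the resolution of $S^{(2)}$ is known
\cite{JPW}, and Vu \cite{Vu} settled the conjecture for $c=3$ after earlier
work of Rubei \cite{Ru}. The best lower bound for all $n$ and $c$ that we know
of is due to Bruns, Conca and R\"omer \cite{BCR}. We give new proofs of their
two main results:
\begin{itemize}
\item[(i)] If $\chara K=0$ or $\chara K>c+1$, then $\ind(S^{(c)})\ge c+1$;
see Corollary \ref{cor:index}.
\item[(ii)] If $R$ is a graded quotient of a Koszul algebra $D$ and
$c\ge\slope_D(R)=\sup_{i\ge1}t_i^D(R)/i$, then
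$\ind(R^{(c)})\ge\ind(D^{(c)})$; see Theorem \ref{thm:quotient}.
\end{itemize}

The proof of (i) in \cite{BCR} begins with a regularity bound for Koszul
cycles. It then rewrites multigraded cycles monomial by monomial to find their
generators of top degree, constructs a special family of cycles, and expands a
signed sum over a symmetric group in terms of that family
\cite[3.3, 3.4, 3.6]{BCR}. The multigraded version in \cite{BCR2} follows the
same route. We keep the regularity bound and replace the other three steps by
one comparison. In its top degree, the Koszul homology is a quotient of copies
of the first cohomology of a symmetric power of $\Omega_{\PP^{n-1}}(1)$. That
cohomology module has an evident presentation with all generators in a single
low degree. So the classes of top degree are combinations of multiples of
forms of large degree, and forms of degree $c$ annihilate Koszul homology.

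Section \ref{sec:bounds} contains two lemmas on kernel bundles, whose use in
the study of syzygies is standard \cite{La,EL}. The comparison is made in
Section \ref{sec:top}. In Section \ref{sec:poly} we deduce (i), together with
the bounds of \cite{BCR} for all syzygies of all Veronese modules. Apart from
basic facts on Koszul complexes and sheaf cohomology, these sections use only
Mumford's lemma. Section \ref{sec:standard} proves (ii) without passing
through resolutions over Veronese rings. The last section is not needed for
(i) or (ii). It shows that $\ind(S^{(c)})\ge c+2$ in characteristic $0$, a
bound that for $c\ge4$ we have not found in the literature.

\section{Regularity bounds}\label{sec:bounds}

Fix $c\ge1$. For a standard graded $K$-algebra $D$ and a graded $D$-module
$N$, let $H_{t,j}(N)$ be the homology in the middle of the piece
$$
\ext^{t+1}D_c\otimes N_{j-c}\longrightarrow\ext^{t}D_c\otimes N_{j}
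\longrightarrow\ext^{t-1}D_c\otimes N_{j+c}
$$
of the Koszul complex. The $D$-module $\bigoplus_jH_{t,j}(N)$ is annihilated
by $D_c$, because $uz=\partial(u\wedge z)$ for $u\in D_c$ and every cycle $z$.
Let $T=\Sym(D_c)$ and, for $0\le k<c$, let $V_D(c,k)$ be the $T$-module with
$D_{k+ic}$ in degree $i$. Resolving $K$ by the Koszul complex of $T$ gives
\begin{equation}\label{eq:betti}
\beta^T_{t,t+q}(V_D(c,k))=\dim_KH_{t,qc+k}(D).
\end{equation}
Thus $D^{(c)}$ has $N_p$ if and only if $H_{t,qc}(D)=0$ for all $t\le p$ and
$q\ge2$.

Outside Section \ref{sec:standard} we take $D=S$ and write
$H_{t,j}=H_{t,j}(S)$. We assume $n\ge2$, since for $n=1$ the modules
$V_S(c,k)$ are free. All sheaves live on $\PP^{n-1}=\Proj S$. For $a\ge1$ the
kernel bundle $M_a$ is defined by
\begin{equation}\label{eq:kernel}
0\to M_a\to S_a\otimes\OO\to\OO(a)\to0.
\end{equation}
We set $M=M_c$ and $Q=M_1=\Omega(1)$. Multiplication
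$S_{c-1}\otimes S_1\to S_c$ restricts to a map
$$
\mu:S_{c-1}\otimes Q\to M.
$$
Taking exterior powers in \eqref{eq:kernel} yields exact sequences
\begin{equation}\label{eq:wedge}
0\to\ext^{t+1}M\to\ext^{t+1}S_c\otimes\OO\to(\ext^tM)(c)\to0,
\end{equation}
in which the surjection is the Koszul differential. Hence
$H^0((\ext^tM)(j))$ is the space of cycles in $\ext^tS_c\otimes S_j$. As
$H^1(\OO(k))=0$ for $k\ge-1$, we obtain isomorphisms
\begin{equation}\label{eq:dict}
H_{t,k+c}\cong H^1((\ext^{t+1}M)(k)),\qquad k\ge-1,
\end{equation}
compatible with multiplication by elements of $S$.

A coherent sheaf $E$ is \emph{$m$-regular} if $H^i(E(m-i))=0$ for all $i>0$.
\emph{Mumford's lemma} \cite[Lecture 14]{Mu} states that $E$ is then
$m'$-regular for all $m'\ge m$, and that
$$
S_a\otimes H^0(E(m))\to H^0(E(m+a))
$$
is surjective for all $a\ge0$. It holds over any field, as cohomology commutes
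with field extension. The long exact cohomology sequence shows:
\begin{itemize}
\item[$(*)$] If $0\to A\to B\to C\to0$ is exact, $B$ is $m$-regular, $C$ is
$(m-1)$-regular and $H^1(A(m-1))=0$, then $A$ is $m$-regular.
\end{itemize}

\begin{lem}\label{lem:tensor}
Let $E$ be an $m$-regular vector bundle.
\begin{itemize}
\item[(a)] $M_a\otimes E$ is $(m+1)$-regular for every $a\ge1$.
\item[(b)] The map
$S_{c-1}\otimes H^1(Q\otimes E(m-1))\to H^1(M\otimes E(m-1))$ induced by $\mu$
is surjective.
\end{itemize}
\end{lem}

\begin{proof}
Tensor \eqref{eq:kernel} with $E$. For $k\ge m-1$ we have $H^1(E(k))=0$, so
$$
H^1(M_a\otimes E(k))=H^0(E(k+a))\,/\,S_aH^0(E(k)).
$$
For $k=m$ this vanishes by Mumford's lemma, and $(*)$ gives (a). For $k=m-1$
it shows that the map in (b) is induced by the multiplication
$S_{c-1}\otimes H^0(E(m))\to H^0(E(m+c-1))$, which is surjective by Mumford's
lemma.
\end{proof}

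Part (a) is a case of the well-known subadditivity of regularity. The next
lemma is a sheaf version of the induction in \cite[Section 2]{BCR}.

\begin{lem}\label{lem:step}
Suppose that $\ext^tM$ is $m$-regular, where $m\ge0$.
\begin{itemize}
\item[(a)] If $H_{t,m+c-1}=0$, then $\ext^{t+1}M$ is $m$-regular.
\item[(b)] In any case $H_{t,j}=0$ for $j\ge m+c$, and $\ext^{t+1}M$ is
$(m+1)$-regular.
\end{itemize}
\end{lem}

\begin{proof}
For (a), apply $(*)$ to \eqref{eq:wedge} and use \eqref{eq:dict} with $k=m-1$.
For $j\ge m+c$, Mumford's lemma gives $H_{t,j}=S_cH_{t,j-c}=0$. The rest of
(b) is (a) with $m+1$ in place of $m$.
\end{proof}

\begin{cor}\label{cor:green}
\
\begin{itemize}
\item[(a)] (Green \cite{Gr}) $\ext^tM$ is $t$-regular, and $H_{t,j}=0$ for
$j\ge t+c$.
\item[(b)] $\ext^2Q$ is $1$-regular.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) follows from Lemma \ref{lem:step}(b) by induction, starting from the
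$0$-regular sheaf $\OO$. For (b) apply Lemma \ref{lem:step}(a) with $c=t=m=1$.
In this case $H_{1,1}=0$, since the Koszul complex on the variables is
acyclic.
\end{proof}

\section{Koszul homology in top degree}\label{sec:top}

Corollary \ref{cor:green} leaves $j=t+c-1$ as the highest degree in which
$H_{t,j}$ can be non-zero. We show that the classes of this degree come from
degree $c-1$.

\begin{thm}\label{thm:top}
Let $t\ge1$ and suppose that $(t+1)!\ne0$ in $K$. Then
$$
H_{t,t+c-1}=S_t\cdot H_{t,c-1}.
$$
\end{thm}

\begin{proof}
Set $r=t+1$ and $W=S_{c-1}^{\otimes r}$, and consider the maps
$$
W\otimes\Sym^rQ\xrightarrow{\ \alpha\ }W\otimes Q^{\otimes r}
\xrightarrow{\ \mu^{\otimes r}\ }M^{\otimes r}
\xrightarrow{\ \pi\ }\ext^rM,
$$
where $\alpha$ is symmetrization in the factors $Q$ and $\pi$ is the
projection. We claim that each of them is surjective on $H^1$ after twisting
by $t-1$.

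The map $\pi$ splits because $r!\ne0$.

The map $\mu^{\otimes r}$ is a composite of $r$ maps, each applying $\mu$ to
one factor. The other $t$ factors are copies of $M$ or $S_{c-1}\otimes Q$, so
their product is $t$-regular by Lemma \ref{lem:tensor}(a). Hence Lemma
\ref{lem:tensor}(b) applies, with $m=t$, to each of the $r$ maps.

For $\alpha$, let $\tau$ interchange two factors of $Q^{\otimes r}$. Then
$1-\tau$ factors through $\ext^2Q\otimes Q^{\otimes(t-1)}$. This bundle is
$t$-regular by Corollary \ref{cor:green}(b) and Lemma \ref{lem:tensor}(a), so
its twist by $t-1$ has no $H^1$. Therefore the symmetric group acts trivially
on $H^1(Q^{\otimes r}(t-1))$. The averaging operator is thus the identity on
this space, and it factors through $H^1((\Sym^rQ)(t-1))$. This proves the
claim.

Finally, extending $S_1\otimes\OO\to\OO(1)$ by the Leibniz rule gives a
sequence
$$
0\to\Sym^rQ\to\Sym^r(S_1)\otimes\OO\to\Sym^{r-1}(S_1)\otimes\OO(1)\to0.
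$$
It is exact: locally $S_1\otimes\OO=Q\oplus\OO v$, the map on the right is
$\partial/\partial v$, and $1,\dots,r$ are invertible. So
$\bigoplus_{k\ge-1}H^1((\Sym^rQ)(k))$ is a quotient of the free module
$\Sym^{r-1}(S_1)\otimes S(1)$, and is generated in degree $-1$. By the claim,
$$
H^1((\ext^rM)(t-1))=S_t\cdot H^1((\ext^rM)(-1)).
$$
In view of \eqref{eq:dict} this is the assertion.
\end{proof}

\begin{rem}
For $t=c$ the statement is implicit in the calculations of
\cite[Theorems 3.3 and 3.6]{BCR}, and the idea of killing a class by writing
it in terms of multiples of forms of degree $c$ is taken from there. The
hypothesis on $K$ cannot be dropped: for $c=2$, $n=7$ and $\chara K=3$ one has
$H_{2,3}\ne0$ by \cite[Remark 3.8]{BCR}, while $S_2H_{2,1}=0$.
\end{rem}

\section{The index of Veronese subrings of polynomial rings}\label{sec:poly}

We now improve Corollary \ref{cor:green}(a) by one for all $t\ge c$.

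\begin{thm}\label{thm:main}
Suppose that $\chara K=0$ or $\chara K>c+1$. Then $H_{t,j}=0$ whenever
$t\ge c$ and $j\ge t+c-1$.
\end{thm}

\begin{proof}
Theorem \ref{thm:top} gives $H_{c,2c-1}=S_cH_{c,c-1}=0$. Together with
Corollary \ref{cor:green}(a) this settles $t=c$. Since $\ext^cM$ is
$c$-regular, Lemma \ref{lem:step}(a) now shows that $\ext^{c+1}M$ is
$c$-regular. By Lemma \ref{lem:step}(b) and induction, for every $t>c$ the
bundle $\ext^tM$ is $(t-1)$-regular and $H_{t,j}=0$ for $j\ge t-1+c$.
\end{proof}

In terms of Betti numbers this is \cite[Corollary 4.2]{BCR}:

\begin{cor}\label{cor:index}
Let $T=\Sym(S_c)$, $i\ge0$ and $0\le k<c$. Over every field,
$$
t_i^T(V_S(c,k))<1+i+\frac{i-k}{c}\qquad\text{and}\qquad\ind(S^{(c)})\ge c.
$$
If $\chara K=0$ or $\chara K>c+1$, then
$$
t_i^T(V_S(c,k))<1+i+\frac{i-k-1}{c}\ \text{ for }i\ge c,
\qquad\text{and}\qquad\ind(S^{(c)})\ge c+1.
$$
\end{cor}

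\begin{proof}
Suppose that $\beta^T_{i,i+q}(V_S(c,k))\ne0$. By \eqref{eq:betti} and
Corollary \ref{cor:green}(a) we have $qc+k<i+c$. In the situation of Theorem
\ref{thm:main} we have $qc+k<i+c-1$. These are the two bounds on $t_i^T$. For
$k=0$ the first forces $q\le1$ when $i\le c$, and the second does so when
$i=c+1$.
\end{proof}

\section{The index of Veronese subrings of standard graded algebras}
\label{sec:standard}

Let $D$ be a standard graded $K$-algebra with maximal homogeneous ideal $\mm$.
It is \emph{Koszul} if $\beta^D_{a,e}(\mm)=0$ for $e\ne a+1$. As in
\cite[Section 5]{BCR}, we use this linear resolution and the resolution of the
quotient ring. We apply both directly to Koszul homology, by means of the
following lemma.

\begin{lem}\label{lem:compare}
Let $N$ be a finitely generated graded $D$-module with $H_{t,j}(N)\ne0$. Then
there are integers $a$ and $e$ such that $0\le a\le t$,
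$$
\beta^D_{a,e}(N)\ne0\qquad\text{and}\qquad H_{t-a,\,j+ac-e}(D)\ne0.
$$
\end{lem}

\begin{proof}
The first step $0\to N'\to F\to N\to0$ of a minimal free resolution gives an
exact sequence $H_{t,j}(F)\to H_{t,j}(N)\to H_{t-1,j+c}(N')$. If the first
term is non-zero, take $a=0$, noting that $H_{t,j}(D(-e))=H_{t,j-e}(D)$.
Otherwise the last term is non-zero. Then $t>0$, and induction on $t$ applies
to $N'$.
\end{proof}

\begin{thm}\label{thm:quotient}
Let $R=D/I$, where $D$ is Koszul and $I$ is a homogeneous ideal. If
$c\ge\slope_D(R)$, then $\ind(R^{(c)})\ge\ind(D^{(c)})$.
\end{thm}

\begin{proof}
Suppose that $D^{(c)}$ has $N_p$. We first show that
\begin{equation}\label{eq:all}
H_{t,j}(D)=0\qquad\text{for all }t\le p\text{ and }j\ge2c.
\end{equation}
If not, take a counterexample with $t$ minimal, and then with $j$ minimal. By
\eqref{eq:betti} we have $j>2c$. Since $\mm$ and $D$ agree in positive
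degrees, $H_{t,j}(\mm)=H_{t,j}(D)\ne0$. Lemma \ref{lem:compare}, with $e=a+1$,
yields $H_{t-a,\,j-1+a(c-1)}(D)\ne0$ for some $a\ge0$. The second index is at
least $2c$, so this contradicts minimality.

The hypothesis on $c$ says that $\beta^D_{a,e}(R)\ne0$ implies $e\le ac$.
Hence Lemma \ref{lem:compare} and \eqref{eq:all} give $H_{t,j}(R)=0$ for
$t\le p$ and $j\ge2c$, where $R$ is viewed as a $D$-module. As
$D_c\cong R_c\oplus I_c$ and $I_c$ annihilates $R$, the complex
$\ext R_c\otimes R$ is a direct summand of $\ext D_c\otimes R$. So $R^{(c)}$
has $N_p$ by \eqref{eq:betti}.
\end{proof}

Taking $D=S$ and using Corollary \ref{cor:index} we obtain:

\begin{cor}\label{cor:quotient}
Let $R=S/I$ and $c\ge\slope_S(R)$. Then
$\ind(R^{(c)})\ge\ind(S^{(c)})\ge c$. If $\chara K=0$ or $\chara K>c+1$, then
$\ind(R^{(c)})\ge c+1$.
\end{cor}

The slope is finite because $R$ has a finite free resolution over $S$. If $R$
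is Koszul, then $t_i^S(R)\le2i$ for all $i$ (see \cite{ACI}), so the corollary
applies to every $c\ge2$.

\section{The characteristic zero case}\label{sec:zero}

In characteristic $0$ the argument of Section \ref{sec:top} reaches further if
we admit all Schur functors $\Sch_\lambda Q$, not just symmetric powers. We
need the following part of Bott's theorem \cite[Corollary 4.1.9]{We}, a
familiar tool for syzygies of homogeneous varieties \cite{Ma,OP}: for a
partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ and $i\ge1$,
\begin{equation}\label{eq:bott}
H^i((\Sch_\lambda Q)(k))\ne0\quad\Longrightarrow\quad\lambda_i\ge k+i+1.
\end{equation}

\begin{thm}\label{thm:zero}
Suppose that $\chara K=0$. Then $H_{t,j}=0$ whenever $j\ge2c-1$ and
$t\le2j-3c+2$.
\end{thm}

\begin{proof}
Set $r=t+1$ and $k=j-c$, so that $k\ge c-1$ and $r\le2k-c+3$. The map $\mu$
extends to a resolution
$$
\cdots\to S_{c-3}\otimes\ext^3Q\to S_{c-2}\otimes\ext^2Q\to
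S_{c-1}\otimes Q\to M\to0.
$$
Indeed, its fibre at a point is the degree $c$ part of the Koszul resolution
of the ideal of that point. The $r$-th tensor power is a resolution
$G_\bullet$ of $M^{\otimes r}$, in which $G_a$ is a direct sum of bundles
$\Sch_\lambda Q$ with $|\lambda|=r+a$. If $H^{a+1}(G_a(k))\ne0$ for some
$a\ge1$, then \eqref{eq:bott} gives $r+a\ge(a+1)(k+a+2)$. This forces
$r\ge2k+5$, which is false. Hence $H^1(G_0(k))$ maps onto
$H^1(M^{\otimes r}(k))$, and so onto $H^1((\ext^rM)(k))=H_{t,j}$.

Let $E=\Sch_\lambda Q$ be a summand of $G_0$ with $H^1(E(k))\ne0$. Then
$\lambda_1\ge k+2$ by \eqref{eq:bott}, so
$\lambda_2\le r-\lambda_1\le k-c+1$. By Pieri's rule $Q\otimes E$ is a sum of
bundles $\Sch_\nu Q$ with $\nu_2\le k-c+2$. Thus \eqref{eq:bott} gives
$H^2(Q\otimes E(l))=0$ for $l\ge k-c$. Tensoring \eqref{eq:kernel} for $a=1$
with $E(l)$, we see that $S_1\otimes H^1(E(l))\to H^1(E(l+1))$ is surjective
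for these $l$. Therefore $H^1(E(k))=S_cH^1(E(k-c))$. Since $k-c\ge-1$,
\eqref{eq:dict} shows that the image of $H^1(E(k))$ in $H_{t,j}$ lies in
$S_cH_{t,j-c}=0$.
\end{proof}

For $j\ge2c$ the theorem covers all $t\le c+2$. Together with
\eqref{eq:betti} and Theorem \ref{thm:quotient} it yields:

\begin{cor}
If $\chara K=0$, then $\ind(S^{(c)})\ge c+2$. Moreover,
$\ind(R^{(c)})\ge c+2$ for $R=S/I$ and every $c\ge\slope_S(R)$.
\end{cor}

\end{document}
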